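\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Eval}{\mathrm{Eval}}

\begin{document}

\title{Random-Self-Reducing NP without a Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an oracle relative to which every NP-complete set is
random-self-reducible and the polynomial hierarchy is infinite.
Feigenbaum and Fortnow showed that this cannot happen when the
reduction is non-adaptive or asks $O(\log n)$ adaptive queries, and
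the case of more queries remained open. Our reduction asks at most
$k(n)$ queries, for any prescribed $k(n)=\omega(\log n)$, so their
bound is the best that a relativizing proof can give. The main tool
is a switching lemma for formulas that can certify lower bounds on
random integers. It shows that such formulas get almost no use from
the low-order digits of the integers, although binary search reads
these digits easily.
\end{abstract}

\section{Introduction}

A set is random-self-reducible if membership of any instance can be
decided by asking about random instances, each of which, taken by
itself, reveals only the length of the original one. The permanent
has such a reduction~\cite{Lipton}, and reductions of this kind
underlie much of what we know about average-case hardness, program
checking and instance hiding. It is an old question whether
NP-complete sets have them.

The known answers are negative and concern restricted reductions.
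Abadi, Feigenbaum and Kilian~\cite{AFK} showed that the polynomial
hierarchy collapses if an NP-complete set has a reduction whose whole
sequence of queries is independent of the instance. Feigenbaum,
Kannan and Nisan~\cite{FKN} treated further special cases. Feigenbaum
and Fortnow~\cite{FF} then gave the general definition. They proved
that $\coNP\subseteq\NP/\poly$ if an NP-complete set has a {\em
non-adaptive} random self-reduction, or an {\em adaptive} one with
$O(\log n)$ queries. Bogdanov and Trevisan~\cite{BT} extended the
non-adaptive theorem to worst-case to average-case reductions, and
Akavia, Goldreich, Goldwasser and Moshkovitz~\cite{AGGM} studied
reductions to inverting one-way functions.

It has remained open whether an adaptive random self-reduction with
more than logarithmically many queries also forces a collapse. In the
argument of~\cite{FF} a prover supplies the answers to many runs of
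the reduction, and advice tells the verifier how many positive
answers to expect. A false answer changes the later queries of its
run, so the room for cheating grows by a constant factor with every
query. Feigenbaum, Fortnow, Lund and Spielman~\cite{FFLS} showed that
some sets are random-self-reducible only adaptively, and that under a
complexity assumption there are such sets in NP. This does not tell
us whether adaptivity escapes the collapse.

We show that, relative to an oracle, it escapes as soon as the
argument of~\cite{FF} stops working.

\begin{theorem}\label{t-main}
For every function $k(n)=\omega(\log n)$ there is an oracle relative
to which the polynomial hierarchy is infinite and every NP-complete
set is $k(n)$-random-self-reducible, by a reduction that never errs.
\end{theorem}

This settles the question as far as relativizing proofs are
concerned, and the proofs in~\cite{AFK,FF} do relativize. It does not
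decide whether SAT itself is random-self-reducible. As in the
definition of~\cite{FF}, the distribution of an adaptive query need
not be efficiently samplable.

The construction is short. We place a random integer on each vertex
of a large sparse graph and supply NP witnesses for all true lower
bounds on these integers. Each instance is assigned a perfect
matching in the graph, and its answer is hidden in a random table
attached to each edge of the matching. The position of the answer is
given by the low-order digits of the integers at the two ends. The
reduction picks a random edge of the matching and finds the two
integers by binary search. Each end, taken alone, is a uniformly
random vertex of its side.

The work lies in showing that the hidden answers do not help the
polynomial hierarchy. They are answers to NP questions about the
oracle itself, including questions about answers hidden earlier. We
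show that each of them can be worked out by looking up only
polynomially many of the earlier ones. The proof follows the
conditioning argument of H{\aa}stad~\cite{Hastad} and uses an idea
from Kelley's derandomized switching lemma~\cite{Kelley}. The
average-case depth hierarchy theorem of Rossman, Servedio and
Tan~\cite{RST} then separates the levels of the hierarchy.

We obtain the following, each relative to an oracle that makes the
hierarchy infinite:
\begin{itemize}
\item NP-complete sets have random self-reductions with any
  superlogarithmic number of queries.
\item They have random self-reductions that ask parallel queries in a
  number of rounds tending to infinity as slowly as we like.
\item They have instance-hiding schemes with two servers, each of
  which only answers membership queries to the set itself.
\end{itemize}

\section{Preliminaries}

Logarithms are to base 2, and $\ln$ is the natural logarithm. We
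identify a set with its characteristic function. Completeness is
under polynomial-time many-one reductions.

\begin{definition}[\cite{FF}]
A set $S$ is {\em $k(n)$-random-self-reducible} if there is a
probabilistic polynomial-time machine that, on inputs of length $n$,
asks at most $k(n)$ adaptive queries to $S$ and satisfies:
\begin{itemize}
\item on every input $x$ it outputs $S(x)$ with probability at least
  $3/4$, and
\item for every $i$, its $i$th query has the same distribution on all
  inputs of length $n$, provided the earlier queries are answered
  correctly.
\end{itemize}
\end{definition}

Relative to an oracle $O$ the machine has free access to $O$, like
every other machine. The two conditions and the bound $k(n)$ refer to
its use of $S$. The following theorem holds relative to every oracle.
We state it only for comparison.

\begin{theorem}[\cite{FF,Yap}]\label{t-ff}
If an NP-complete set is $O(\log n)$-random-self-reducible, then
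$\coNP\subseteq\NP/\poly$ and $\PH=\Sigma^p_3$.
\end{theorem}

We use the standard padded $\NP^O$-complete set $K^O$. It is accepted
by a fixed nondeterministic oracle machine that, on inputs of length
$n$, makes at most $n$ binary guesses and at most $n$ queries, all of
length less than $n$. For every $S\in\NP^O$ there is a polynomial $p$
such that, for any $n\ge p(m)$, instances of $S$ of length $m$ reduce
in time $n^{O(1)}$ to instances of $K^O$ of length exactly $n$.

Listing the accepting computations on an input $x$ of length $n$
gives a DNF formula $F_x$ in the bits of the oracle, which is true
exactly when $x\in K^O$. It has at most $4^n$ terms, each with at
most $n$ literals. In all our formulas the terms are ordered, the
literals of a term are ordered, and no variable occurs twice in a
term.

The one external result that our proofs need is the following form of
\cite[Theorem~1]{RST}. Circuits have AND and OR gates of unbounded
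fan-in and may negate their inputs.

\begin{theorem}[\cite{RST}]\label{t-rst}
For every $d\ge1$ there is an $\epsilon>0$ such that, for infinitely
many $t$, there is a read-once formula $\Phi_{d,t}$ of depth $d+1$ on
at most $2^t$ variables with the following property. Every circuit of
depth at most $d$ and size at most $2^{2^{\epsilon t}}$ agrees with
$\Phi_{d,t}$ on at most a $3/5$ fraction of the inputs.
\end{theorem}

We also need a graph that is a union of many perfect matchings and
has no small dense subgraph. Let $V_n=\{0,1\}\times\{0,1\}^{8n}$.
Suppose we are given a permutation $\pi_x$ of $\{0,1\}^{8n}$ for each
$x\in\{0,1\}^n$. The multigraph $G_n$ on $V_n$ has an edge $(x,r)$
with ends $(0,r)$ and $(1,\pi_x(r))$ for every $x$ and $r$.

\begin{proposition}\label{p-graph}
For $n\ge16$ the permutations can be chosen so that any
$j\le2^{n/4}$ edges of $G_n$ have at least $3j/4$ distinct ends.
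\end{proposition}

\begin{proof}
Choose the permutations independently and uniformly, and let
$N=2^{8n}$. If $j$ edges violate the claim, their ends lie in a set
of $\lfloor3j/4\rfloor$ vertices. There are at most $(2N)^{3j/4}$
such sets. For each set there are at most $(2^nj)^j$ ways to pick $j$
edges whose first ends lie in it. Reveal the second ends one at a
time. Each falls in the set with conditional probability at most
$j/(N-j)\le2j/N$. So a violation by $j$ edges has probability at most
$(4\cdot2^nj^2N^{-1/4})^j\le(4\cdot2^{-n/2})^j$, and these bounds sum
to less than 1.
\end{proof}

We fix such permutations from now on.

\section{NP-complete sets are random-self-reducible}\label{s-oracle}

In this section we define a random oracle $O$ and give the reduction.
Fix $k(n)=\omega(\log n)$. The {\em levels} are the numbers
$n=2^{2^j}$ with $j\ge2$. Let $\kappa(t)=\inf_{m\ge t}k(m)/\log m$,
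which tends to infinity. For a level $n$ put
\[
q=\min\Bigl\{n/4,\ 1+\bigl\lfloor\sqrt{\kappa(\log n)}\,\log n
\bigr\rfloor\Bigr\},\qquad L=2^q,\qquad U=10nL^2 .
\]
Thus $L\le2^{n/4}$, and $L$ grows faster than every polynomial in
$n$.

Level $n$ has two kinds of Boolean variables. There is a {\em witness
bit} $(z,u,s)$ for each vertex $z\in V_n$, integer $u\in[-U,U)$ and
string $s\in\{0,1\}^{2n}$. There is a {\em cell} $(e,\beta,\beta')$
for each edge $e$ of $G_n$ and all $\beta,\beta'\in\{0,\dots,L-1\}$.
The {\em seeds} of the level are the following independent random
variables.
\begin{itemize}
\item For each vertex $z$, an integer $h_z$ with the discrete Gumbel
  distribution
  \begin{equation}\label{e-gumbel}
  \Pr[h_z\le u]=\exp\bigl(-(1+1/L)^{-u}\bigr)\qquad(u\in\mathbb{Z}),
  \end{equation}
  and a uniform $b_z\in\{0,\dots,L-1\}$. The {\em key} of $z$ is
  $v_z=Lh_z+b_z$.
\item For each witness bit, a {\em coin} $W(z,u,s)$ that is 1 with
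  probability $2^{-n}$ and 0 otherwise.
\item For each cell $c$, a uniform bit $J(c)$.
\end{itemize}
If $e$ has first end $z$ and second end $z'$, we call the cell
$(e,b_z,b_{z'})$ {\em marked}. Every edge has exactly one marked
cell. The seeds and a {\em table} $T:\{0,1\}^n\to\{0,1\}$ give values
to the variables of the level:
\begin{itemize}
\item the witness bit $(z,u,s)$ is 1 if and only if $W(z,u,s)=1$ and
  $v_z\ge u$;
\item the marked cell of the edge $(x,r)$ has value $T(x)$;
\item every other cell $c$ has value $J(c)$.
\end{itemize}

The oracle $O$ has three parts, coded by disjoint sets of strings.
The first part is not random. It lets a machine look up $q$, the
values $\pi_x(r)$, and the gates and wires of the formulas
$\Phi_{d,t}$, including whether $\Phi_{d,t}$ is defined. The second
part holds, for each $t$, a block $R_t$ of $2^t$ uniform bits, coded
by strings of length between $t$ and $O(t)$. The third part holds the
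variables of each level $n$, coded by strings of length between $n$
and $O(n)$, with the table
\[
T(x)=K^O(x)\qquad(x\in\{0,1\}^n).
\]
The blocks and the seeds of all levels are independent. The
definition is not circular, because the table of level $n$ depends
only on strings of length less than $n$.

\begin{theorem}\label{t-rsr}
With probability 1, every $\NP^O$-complete set is
$k(n)$-random-self-reducible relative to $O$, by a reduction that
never errs.
\end{theorem}

\begin{proof}
Call level $n$ {\em good} if all its keys lie in $[-U,U)$ and for
every $z$ and $u$ some coin $W(z,u,s)$ is 1. As $(1+1/L)^L\ge2$, we
have
\[
\Pr[h_z\ge10nL]\le2^{1-10n},\qquad
\Pr[h_z<-10nL]\le\exp(-2^{10n}).
\]
All coins for a given $z$ and $u$ are 0 with probability at most
$\exp(-2^n)$. By a union bound a large level $n$ is good with
probability at least $1-2^{-n}$. So with probability 1 all but
finitely many levels are good, and we assume that this is the case.

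Let $H$ be the set of triples $(1^n,z,u)$ such that some witness bit
$(z,u,s)$ of level $n$ is 1. Then $H\in\NP^O$, and on a good level
$(1^n,z,u)\in H$ if and only if $v_z\ge u$. Let $S$ be
$\NP^O$-complete. We fix a reduction from $H$ to $S$ and use it to
turn queries to $H$ into queries to $S$. On an instance of $S$ of
length $m$ we do the following.
\begin{enumerate}
\item Let $n$ be the least level with $n\ge p(m)$. Reduce the
  instance to an instance $x$ of $K^O$ of length $n$.
\item Pick $r\in\{0,1\}^{8n}$ uniformly. Let $z=(0,r)$ and
  $z'=(1,\pi_x(r))$.
\item Find $v_z$ and then $v_{z'}$ by binary search, asking exactly
  $\lceil\log 2U\rceil$ queries to $H$ for each.
\item Output the value of the cell
  $((x,r),\,v_z\bmod L,\,v_{z'}\bmod L)$.
\end{enumerate}
On a good level this cell is marked, so the output is $K^O(x)$. For
fixed $O$ and $n$, the queries of the first search are a function of
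$z$, and those of the second are a function of $z'$. Whatever $x$ is,
each of $z$ and $z'$ is uniform on its side of the graph. So the
distribution of each query depends only on $m$.

For large $m$ we have $\log n=O(\log m)$ and $\log n\le m$. Hence
$\kappa(\log n)\le k(m)/\log m$, and the number of queries is
\[
O(\log n+q)=O\bigl(\log m+\sqrt{k(m)\log m}\,\bigr)=o(k(m)).
\]
The finitely many lengths at which the level is not good or the
number of queries exceeds $k(m)$ are handled by a finite table,
without queries.
\end{proof}

\section{Small refutations for DNF formulas}

In this section we fix one level $n$ and an arbitrary table $T$, and
all probabilities are over the seeds of that level. Let $F$ be a DNF
formula in the variables of the level. A set $Q$ of marked cells {\em
refutes} $F$ if every term of $F$ has a false literal whose variable
either belongs to $Q$ or is not a marked cell. In that case $F$ stays
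false whatever we write in the marked cells outside $Q$. We aim at
the following lemma.

\begin{lemma}\label{l-switch}
Let $w,D\ge1$ be integers with $1000w^2D\le L$. Let $F$ have at most
$2^w$ terms, each with at most $w$ literals. With probability at
least $1-2^{-D}$, either $F$ is true or some set of at most $9wD$
marked cells refutes $F$.
\end{lemma}

We first show that a narrow formula rarely notices when all the $h_z$
are raised by one. There are far more than $L$ vertices, so a union
bound over them would be useless. This is the reason for the
distribution~(\ref{e-gumbel}). Call a set $Z$ of integer vectors {\em
$w$-narrow} if it is defined by forbidding some conjunctions, each
consisting of at most $w$ conditions of the form $h_z\ge u$. Such a
set is closed under lowering coordinates. We write $\one$ for the
all-ones vector.

\begin{lemma}\label{l-shift}
Let $h$ be a finite vector of independent variables with
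distribution~{\rm(\ref{e-gumbel})}. Let $Z$ be $w$-narrow, where
$2w\le L$, and let $p=\Pr[h\in Z]>0$. Then
\[
\Pr[h\in Z\text{ and }h+\one\notin Z]\le\frac{8w}{L}\,p\ln\frac1p .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the distribution function in~(\ref{e-gumbel}), so
that $\Gamma(u-1)=\Gamma(u)^{1+1/L}$. Let $\xi_1,\dots,\xi_{L+1}$ be
independent vectors whose coordinates are independent with
distribution function $\Gamma^{1/L}$. The coordinatewise maximum of
$L$ of them is distributed as $h$, and the maximum of all $L+1$ is
distributed as $h+\one$. Let $A_i$ be the event
$\max(\xi_1,\dots,\xi_i)\in Z$, and let $A_0$ be the sure event.
These events decrease and $\Pr[A_L]=p$. Since $h+\one\in Z$ implies
$h\in Z$, the probability in the lemma equals $p\delta$, where
$\delta=\Pr[\neg A_{L+1}\mid A_L]$.

Let $\eta_i=\Pr[\neg A_{i+1}\mid\xi_1,\dots,\xi_i]$. Consider the
variable that equals $\prod_{j<i}(1-\eta_j)^{-1}$ on $A_i$ and 0
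elsewhere. Its expectation is 1 for $i=0$ and does not increase with
$i$. Taking $i=L$, and using $(1-\eta)^{-1}\ge e^{\eta}$ and Jensen's
inequality, we get
\begin{equation}\label{e-hazard}
\sum_{i=0}^{L-1}\Ex[\eta_i\mid A_L]\le\ln\frac1p .
\end{equation}

As $\xi_{L+1}$ is independent of the other vectors,
\[
\Ex[\eta_i\mid A_L]=
\Pr[\max(\xi_1,\dots,\xi_i,\xi_{L+1})\notin Z\mid A_L].
\]
If $A_{L+1}$ fails, then $\xi_{L+1}$ and at most $w$ of the first $L$
vectors already have their maximum outside $Z$. Permuting the first
$L$ vectors uniformly at random preserves the distribution
conditioned on $A_L$. It puts these at most $w$ vectors among the
first $i$ with probability at least $1-w(L-i)/L$. So
$\Ex[\eta_i\mid A_L]\ge\delta/2$ whenever $1\le L-i\le L/(2w)$. There
are $\lfloor L/(2w)\rfloor\ge L/(4w)$ such $i$, and~(\ref{e-hazard})
gives $\delta\le(8w/L)\ln(1/p)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-switch}]
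We describe a process that looks for a refuting set, and show that it
is unlikely to run for long when $F$ is false.

\medskip\noindent{\em The process.}
The state consists of a set of {\em exposed} vertices, a set of {\em
exposed} coins and a set of {\em opened} edges, all initially empty.
Exposing a coin $W(z,u,s)$ also exposes $z$, and opening an edge
exposes both its ends. In a given state a literal {\em passes}
according to these rules.
\begin{enumerate}
\item A literal on a cell of an opened edge passes if it is true.
\item A literal on a cell of an unopened edge passes if it agrees
  with $J$ or the cell is marked.
\item A negative literal on a witness bit passes if it is true or its
  coin is unexposed.
\item A positive literal on $(z,u,s)$ with $z$ exposed passes if it
  is true.
\item A positive literal on $(z,u,s)$ with $z$ unexposed passes if
  $W(z,u,s)=1$ and $L(h_z+1)\ge u$.
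\end{enumerate}
No other literal passes. A term passes if all its literals do. It is
{\em firm} if it passes and, in addition, $Lh_z\ge u$ for each of its
literals under rule~5.

If no term passes, the process stops. Otherwise it performs a {\em
round}. It chooses the first firm term, or the first passing term if
none is firm. It exposes the coins of all witness bits in this term.
It opens the edges of the {\em new} cells of the term, by which we
mean its marked cells on unopened edges. Finally it performs a {\em
closure}: as long as there is a set of $j\le w$ unopened edges with
fewer than $j/2$ distinct unexposed ends, it opens the first such set
in some fixed order. Closures of this kind are familiar from proof
complexity, see~\cite{AR}. At the start of every round,
\begin{equation}\label{e-closed}
\text{any $j\le w$ unopened edges have at least $j/2$ unexposed ends.}
\end{equation}
For the first round this is Proposition~\ref{p-graph}.

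Suppose that at some moment during the first $D$ rounds the closures
have opened $\ell$ edges. At most $2wD+\ell/2$ vertices are then
exposed. If $\ell\le2^{n/4}$, Proposition~\ref{p-graph} gives
$3\ell/4\le2wD+\ell/2$, that is, $\ell\le8wD$. As $\ell$ grows in
steps of at most $w$ and $9wD\le L\le2^{n/4}$, this bound holds
throughout. So at most $9wD$ edges are opened in $D$ rounds.

A literal that does not pass is false, and its variable is not a
marked cell of an unopened edge. Hence, when the process stops, the
marked cells of the opened edges refute $F$. Call the seeds {\em bad}
if $F$ is false and the process performs $D$ rounds. It remains to
show that the seeds are bad with probability at most $2^{-D}$.

When $F$ is false, each chosen term has at least one of three
defects, since otherwise all its literals would be true:
\begin{itemize}
\item[(a)] it is not firm;
\item[(b)] it has a negative literal on a witness bit whose coin is
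  unexposed and equal to 1;
\item[(c)] it has a new cell.
\end{itemize}

\medskip\noindent{\em Guided runs.}
Rule~2 makes the choice of a term depend on the unexposed $b_z$. We
remove this dependence as in~\cite{Kelley}, by changing $J$ on the
new cells. A {\em guide} is a sequence $g=(g_1,\dots,g_D)$ in which
each $g_i$ is the symbol (a), the symbol (b), or a nonempty subset of
$\{1,\dots,w\}$. Let $\|g\|$ be the total size of the subsets in $g$.

Let $Y$ assign a bit to every cell. The {\em guided run} for $(g,Y)$
is the process above with three changes. First, unmarked cells take
their values from $Y$. Second, under rule~2 a literal passes exactly
when it agrees with $Y$. Third, round $i$ must {\em match} $g_i$, or
else the run is abandoned. If $g_i$ is (a) or (b), matching means
that a term is chosen and has that defect. In this case no edge is
opened before the closure. If $g_i$ is a set, matching means that a
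term is chosen and its literals in the positions $g_i$ are on new
cells. In this case just the edges of these cells are opened before
the closure. The run {\em succeeds} if all $D$ rounds match. It
depends on the seeds $h,b,W$ but not on $J$.

Suppose the seeds are bad. Let $g_i$ be the set of positions of the
new cells in round $i$ of the original process, if there are any, and
otherwise a defect of the term chosen in that round. A cell is new in
at most one round. Obtain $Y$ from $J$ by giving each new cell of the
first $D$ rounds the value that satisfies its literal in the round in
which it is new.

We claim that the guided run for $(g,Y)$ goes through the same states
as the original process, and so succeeds. Assume the two are in the
same state. Since $Y$ and $J$ differ only on marked cells, a term
that passes, or is firm, in the guided run has the same property in
the original process. The term that the original process chooses
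agrees with $Y$ on all cells of unopened edges. So it passes in the
guided run, and it is firm there if it was firm before. Hence both
choose the same term, the round matches, and the next states agree.

For fixed $h,b,W$, a successful guided run determines $\|g\|$ cells
outside which $J$ equals $Y$. So at most $2^{\|g\|}$ choices of $J$
lead to the same pair $(g,Y)$. Since $J$ is uniform,
\begin{equation}\label{e-guides}
\Pr[\text{bad}]\le\sum_g2^{\|g\|}\max_Y
\Pr_{h,b,W}[\text{the guided run for $(g,Y)$ succeeds}].
\end{equation}

\medskip\noindent{\em Conditioning on the past.}
Fix $g$ and $Y$. A {\em history} of $i<D$ matched rounds consists of
the list of the chosen terms, each with a flag saying whether it was
firm, together with the values of the exposed variables. These are
the exposed coins and the $h_z$ and $b_z$ of the exposed vertices.
The flagged list determines all the states so far.

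Consider a history of positive probability. That each chosen term
passed, had its flag and matched the guide depends only on exposed
variables. The remaining requirements say that certain terms did not
pass, or were not firm, in certain earlier states. Substitute the
exposed values. Each such requirement then becomes trivial or forbids
a conjunction of conditions on unexposed variables, namely at most
$w$ conditions $h_z\ge u$ and some conditions $W(z,u,s)=1$. No
unexposed $b_z$ appears. Let $Z$ be the event that the unexposed part
of $(h,W)$ meets all these requirements. Given the history, the
unexposed part of $(h,W)$ has its original distribution conditioned
on $Z$. The unexposed $b_z$ are uniform and independent of it and of
each other.

Call the history {\em light} if $\Pr[Z]<e^{-5wD}$. The probability of
a history is the probability of its exposed values times $\Pr[Z]$. So
the light histories with a given flagged list have total probability
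at most $e^{-5wD}$. There are at most $(2^{w+1}+1)^D\le8^{wD}$
flagged lists, and therefore
\begin{equation}\label{e-light}
\Pr[\text{some light history occurs}]\le8^{wD}e^{-5wD}.
\end{equation}
Now condition on a history that is not light. We bound the
probability that the next round matches, according to the next entry
of the guide.

Suppose the entry is (a). Let $Z'\subseteq Z$ be the event that, in
addition, no term is firm in the present state, and let $p=\Pr[Z']$.
We may assume $p>0$. For fixed coins, $Z'$ is a $w$-narrow set of
vectors of unexposed $h_z$. A term that passes at $h$ is firm at
$h+\one$. So a match requires $h\in Z'$ and $h+\one\notin Z'$. We
apply Lemma~\ref{l-shift} for each value of the coins and average,
using the concavity of $p\ln(1/p)$. As $p\le\Pr[Z]$, the conditional
probability of a match is at most
\[
\frac{8w}{L}\cdot\frac{p\ln(1/p)}{\Pr[Z]}
\le\frac{8w}{L}\Bigl(1+\ln\frac1{\Pr[Z]}\Bigr)\le\frac{48w^2D}{L}.
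\]

Suppose the entry is (b). Condition also on the term chosen, and take
an unexposed coin whose witness bit occurs negatively in that term.
Changing this coin from 1 to 0 preserves $Z$, does not affect the
chosen term, and cannot make another term pass or become firm. So it
preserves the event on which we have conditioned, and the coin is 1
with conditional probability at most $2^{-n}$. A match has
probability at most $w2^{-n}\le w/L$.

Suppose the entry is a set of $j$ positions. Condition also on the
term chosen, which does not depend on the unexposed $b_z$. For a
match these positions must hold marked cells of unopened edges, and
the edges are distinct because an edge has only one marked cell.
By~(\ref{e-closed}) this prescribes the values of at least $j/2$
unexposed $b_z$. A match has probability at most $L^{-j/2}$.

\medskip\noindent{\em Summing over guides.}
The probability that a guided run succeeds is at most the product of
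these $D$ bounds plus the bound in~(\ref{e-light}). We also have
$\sum_g2^{\|g\|}=(1+3^w)^D\le4^{wD}$. So~(\ref{e-guides}) gives
\[
\Pr[\text{bad}]\le
\Bigl(\frac{48w^2D}{L}+\frac wL+
\sum_{j\ge1}\Bigl(\frac{2w}{\sqrt L}\Bigr)^j\Bigr)^D
+(32e^{-5})^{wD}.
\]
Since $L\ge1000w^2D$, each of the two summands is at most $4^{-D}$,
and their sum is at most $2^{-D}$.
\end{proof}

\section{The polynomial hierarchy is infinite}

We return to the oracle $O$. Fix an integer $c\ge1$, let $t$ be
large, and put $m=t^c$. We study how the oracle bits of length at
most $m$ depend on the block $R_t$. Call a level $n$ {\em active} if
$t<n\le m$, and call the marked cells of these levels {\em active
cells}. There are at most $1+\log c$ active levels. Among the oracle
bits of length at most $m$, only the active cells and the bits of
$R_t$ itself can depend on $R_t$. Which cells are marked is decided
by the seeds alone.

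The table of an active level depends on the seeds of the lower ones,
so we apply Lemma~\ref{l-switch} from the highest level down.

\begin{lemma}\label{l-levels}
There is a bound $s=t^{O(1)}$ such that the following holds for all
large $t$. Fix all blocks, and the seeds of all levels $n\le t$, in
any way. With probability at least $19/20$ over the seeds of the
active levels, every $x\notin K^O$ with $|x|\le m$ has a set $Q_x$ of
at most $s$ active cells with this property: every term of $F_x$ has
a false literal whose variable belongs to $Q_x$ or is not an active
cell.
\end{lemma}

\begin{proof}
Let $n_1<\dots<n_a$ be the active levels. Put $w=2m$ and $s_{a+1}=0$,
and for $i=a,\dots,1$ put
\[
D_i=(m+2)(s_{i+1}+2),\qquad s_i=s_{i+1}+9wD_i .
\]
Let $s=s_1$. As $a$ is bounded, these numbers are polynomial in $t$.
So for large $t$ the parameter $L$ of level $n_i$ is at least
$1000w^2D_i$.

Fix $i$ and the seeds of all active levels other than $n_i$. This
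determines the table of level $n_i$. It also determines every oracle
bit of length less than $m$, except the variables of level $n_i$ and
the marked cells of higher levels. Let $|x|\le m$, and let $\alpha$
assign values to at most $s_{i+1}$ of these higher marked cells.
Obtain $F_{x,\alpha}$ from $F_x$ by substituting the determined bits
and $\alpha$, and then deleting from each term its remaining literals
on higher marked cells.

The formula $F_{x,\alpha}$ mentions only variables of level $n_i$ and
does not depend on the seeds of that level. There are at most
$2^{(m+2)(s_{i+1}+1)}$ pairs $(x,\alpha)$. By Lemma~\ref{l-switch},
except with probability $2^{-m-2}$, every false $F_{x,\alpha}$ is
refuted by at most $9wD_i$ marked cells. For large $t$ this holds for
all $i$ at once with probability at least $19/20$. Assume that it
does.

Let $x\notin K^O$ with $|x|\le m$. For $i=a+1,\dots,1$ we find a set
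$Q_i$ of at most $s_i$ marked cells of the levels $n_i,\dots,n_a$
such that every term of $F_x$ has a false literal whose variable
belongs to $Q_i$ or is not a marked cell of these levels. We keep
only cells that occur in $F_x$. Since $F_x$ is false we can take
$Q_{a+1}=\emptyset$. Given $Q_{i+1}$, let $\alpha$ give its cells
their values in $O$. Then $F_{x,\alpha}$ is false. We add a set of at
most $9wD_i$ cells that refutes it to $Q_{i+1}$ and obtain $Q_i$.
Finally we take $Q_x=Q_1$.
\end{proof}

We next turn these sets into circuits. We use the greedy method by
which Blum and Impagliazzo~\cite{BI} obtain decision trees from short
certificates.

\begin{lemma}\label{l-circuit}
Fix all seeds and all blocks other than $R_t$. For each active cell
there are two circuits in the bits of $R_t$, of depth 4 and size
$2^{t^{O(1)}}$, that compute the value of the cell and its negation
on every $R_t$ for which the conclusion of Lemma~\ref{l-levels}
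holds.
\end{lemma}

\begin{proof}
The value of an active cell is $K^O(x)$ for a string $x$ whose length
is an active level. The procedure $\Eval(x)$ starts with an empty
record of values of active cells and repeats the following two steps
$s+1$ times.
\begin{enumerate}
\item Find the first term of $F_x$ that is not falsified by the fixed
  bits, by $R_t$, or by the record. If there is none, return 0.
\item Compute the values of the active cells of this term by
  recursive calls, and add them to the record.
\end{enumerate}
If all repetitions find a term, it returns 1.

The cells in $F_x$ belong to levels below $|x|$, so the recursion has
depth at most $1+\log c$. Assume the conclusion of
Lemma~\ref{l-levels} and, by induction, that the recursive calls are
correct. If $x\in K^O$, step~1 always finds a term. If $x\notin K^O$,
every term found contains a cell of $Q_x$ that is not yet in the
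record, and step~2 records it. So at most $s$ terms are found. In
both cases $\Eval(x)=K^O(x)$.

Step~1 can be done by binary search with $O(m)$ questions, each
asking whether one of the first $j$ terms is not falsified. Such a
question is a DNF formula of size $2^{O(m)}$ in the bits of $R_t$. On
every $R_t$ the procedure asks $t^{O(1)}$ questions in total,
recursive calls included. The event that it returns a given value is
therefore an OR, over $2^{t^{O(1)}}$ sequences of answers, of an AND
of DNF and CNF formulas.
\end{proof}

\begin{theorem}\label{t-ph}
With probability 1, the polynomial hierarchy is infinite relative to
$O$.
\end{theorem}

\begin{proof}
Fix $d\ge1$. Let $S_d$ be the set of strings $1^t$ such that
$\Phi_{d+6,t}$ is defined and is true on the initial bits of $R_t$.
These formulas have constant depth and are described in the oracle,
so $S_d\in\PH^O$. It suffices to show that each $\Sigma^p_d$ oracle
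machine $M$ decides $S_d$ with probability 0, since there are
countably many pairs $(d,M)$.

Choose $c$ such that, for large $t$, the computation of $M$ on $1^t$
consists of $d$ quantifiers over strings of length at most $m=t^c$,
followed by at most $m$ deterministic steps. As in~\cite{FSS}, this
is a circuit of depth $d+2$ and size $2^{O(m)}$ in the oracle bits of
length at most $m$. Substitute the fixed bits and the circuits of
Lemma~\ref{l-circuit}. We obtain a circuit $C$ in the bits of $R_t$,
of depth at most $d+6$ and size $2^{t^{O(1)}}$. It is determined by
the seeds and the other blocks.

Let $t$ be large and such that $\Phi_{d+6,t}$ is defined. Condition
on any values of the blocks other than $R_t$ and of the seeds of the
levels $n\le t$. Since $R_t$ is uniform and independent of $C$,
Theorem~\ref{t-rst} shows that $C(R_t)=S_d(1^t)$ with probability at
most $3/5$. By Lemmas~\ref{l-levels} and~\ref{l-circuit}, $C(R_t)$
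differs from $M^O(1^t)$ with probability at most $1/20$. So $M$ is
correct on $1^t$ with conditional probability less than $2/3$.

Whether $M$ is correct on $1^t$ depends only on the blocks and levels
with index at most $t^c$. Choose lengths $t_1<t_2<\cdots$ as above
with $t_{j+1}>t_j^c$. Then $M$ is correct on the first $j$ of them
with probability at most $(2/3)^j$, which tends to 0.
\end{proof}

Theorems~\ref{t-rsr} and~\ref{t-ph} hold simultaneously with
probability 1, and this proves Theorem~\ref{t-main}. By Yap's
theorem~\cite{Yap} we also have
$\coNP^O\not\subseteq\NP^O/\poly$. So both conclusions of
Theorem~\ref{t-ff} fail relative to $O$.

The form of the reduction gives two more consequences. The first
concerns rounds of parallel queries. One round forces a collapse by
the non-adaptive theorem of~\cite{FF}.

\begin{corollary}
For every function $\rho(n)$ that tends to infinity there is an
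oracle relative to which the polynomial hierarchy is infinite and
every NP-complete set has a random self-reduction that asks its
queries in at most $\rho(n)$ parallel rounds.
\end{corollary}

\begin{proof}
Take $k(m)=\rho(m)\log m$. On inputs of length $m$, perform
$\lfloor\log m\rfloor$ steps of a binary search in one round by
asking all the at most $m$ queries that these steps could ask, padded
by repetition to exactly $m$. Each query is still a function of $z$
alone or of $z'$ alone. The searches have $o(k(m))$ steps, so for
large $m$ there are at most $\rho(m)$ rounds.
\end{proof}

In an {\em instance-hiding scheme}~\cite{AFK,BF} a probabilistic
polynomial-time machine decides its input by talking to servers that
do not talk to each other. The distribution of the whole conversation
with any one server may depend only on the length of the input. With
a single server, however powerful, such a scheme for an NP-complete
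set collapses the hierarchy~\cite{AFK}.

\begin{corollary}
There is an oracle relative to which the polynomial hierarchy is
infinite and every NP-complete set $S$ has an instance-hiding scheme
with two servers, each of which only answers membership queries to
$S$.
\end{corollary}

\begin{proof}
Send the queries of the search for $v_z$ to the first server and
those of the search for $v_{z'}$ to the second.
\end{proof}

\section{Open Problems}

The queries of our reduction have a distribution that is independent
of the instance, but to sample from it we need the answers to earlier
queries. Can they be made uniformly distributed while the hierarchy
stays infinite? That would give the same kind of limit for the
theorem of Bogdanov and Trevisan~\cite{BT}.

The non-adaptive theorem of Feigenbaum and Fortnow applies to every
level of the polynomial hierarchy. Is there an oracle relative to
which the hierarchy is infinite and the complete sets of all its
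levels are adaptively random-self-reducible?

Finally, the unrelativized question remains. By Theorem~\ref{t-main},
a proof that a random self-reduction for SAT collapses the hierarchy
would need a non-relativizing technique, already for
$\log n\log\log n$ queries.

\end{document}
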